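\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\proba}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\ind}{\mathbf 1}

\title{The critical window for Ruzsa--Szemer\'edi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A graph on $n$ vertices decomposes into at most $O(\log n)$ induced matchings of size $n/4$, while $n^{\Omega(1/\log\log n)}$ matchings of size $(1/4-\eps)n$ are possible for each fixed $\eps>0$. The transition between the two regimes is shown to occur at $\eps=(\log n)^{-1+o(1)}$. The proof rests on a new family of graphs, for which the exponent is nearly linear in $\eps$ rather than quadratic. The best additive error of matching covers of near-linear size is determined to the same precision.
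\end{abstract}
\maketitle

\section{Introduction}
A matching in a graph is {\em induced} if its vertices span no other edge. An {\em $(r,t)$-Ruzsa--Szemer\'edi graph} is a graph whose edges can be partitioned into $t$ induced matchings of $r$ edges each. Such graphs go back to the solution of the $(6,3)$-problem by Ruzsa and Szemer\'edi \cite{RS}. They have since become a standard source of extremal examples in property testing, communication complexity and streaming algorithms; see for instance \cite{AMS,FLN,GKK}.

We are concerned with matchings of linear size. Let $r(n,t)$ be the largest $r$ for which an $(r,t)$-Ruzsa--Szemer\'edi graph on $n$ vertices exists, and put
\[
T(n,\eps):=\max\{t: r(n,t)\ge (1/4-\eps)n\},\qquad \eps<1/4 .
\]
All logarithms are to base $2$. Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld and Samorodnitsky \cite{FLN} discovered that there can be $n^{\Omega(1/\log\log n)}$ induced matchings of linear size. Goel, Kapralov and Khanna \cite{GKK} brought the size of the matchings in this construction arbitrarily close to $n/4$, and Fox, Huang and Sudakov \cite{FHS} proved that $n/4$ is a threshold (on this threshold see also the recent preprint \cite{Q}). For fixed $\eps$ the picture is the following.
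\begin{enumerate}[a.]
\item If $\eps<0$, then $T(n,\eps)$ is bounded \cite{FHS}.
\item If $\eps=0$, then $T(n,0)\le(6+o(1))\log n$, and hypercubes show that the order is right \cite{FHS}.
\item If $\eps>0$, then $T(n,\eps)\ge n^{c(\eps)/\log\log n}$ for some $c(\eps)>0$ \cite{GKK}.
\end{enumerate}

These results leave open where the jump from b.\ to c.\ takes place. How far below $n/4$ must the size of the matchings be before, say, $\log^2 n$ of them fit? The constructions of \cite{FLN,GKK} are built on nearly orthogonal vectors. They give an exponent $c(\eps)$ of order about $\eps^2$, and they improve on the hypercube only for $\eps\ge(\log n)^{-1/2+o(1)}$. This limitation is inherent in the method (Remark \ref{rem:rank}).

We prove three results.
\begin{enumerate}[1.]
\item We construct bipartite Ruzsa--Szemer\'edi graphs that give, for all $\eps\in(0,1/8]$,
\[
\log T(n,\eps)\ge\left\lfloor \frac{c\,\eps\log n}{\log^4(1/\eps)\,\log\log n}\right\rfloor
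\]
with an absolute constant $c>0$ (Theorem \ref{thm:construction}). In particular $c(\eps)$ improves from $\eps^{2}$ to $\eps^{1+o(1)}$. The main tool is an operation that exchanges two points approximately from the viewpoint of every index but one, and leaves them in place from the viewpoint of the remaining index (Proposition \ref{prop:exchange}).

\item We locate the transition. Whenever $6\log(2n)\le t\le \exp((\log n)^{o(1)})$,
\[
r(n,t)=\frac n4-\frac{n}{(\log n)^{1+o(1)}}
\]
(Theorem \ref{thm:window}). For polylogarithmic $t$, our two bounds on the second term differ by a power of $\log\log n$. The upper bound on $r(n,t)$ comes from an entropy inequality, which also gives $T(n,0)\le4\log(2n)$.

\item It is shown in \cite{GKK} that every balanced bipartite graph on $n$ vertices has a {\em matching cover} with $O(n)$ edges and additive error $n/4$. We show that with $n(\log n)^{O(1)}$ edges the best possible error is $n/4-n/(\log n)^{1+o(1)}$ (Proposition \ref{prop:cover}).
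\end{enumerate}
We do not determine the growth of $T(n,\eps)$ for fixed $\eps>0$; see Remark \ref{rem:open}.

Section \ref{sec:review} sets up a common language for the known constructions. The new graphs are defined in Section \ref{sec:new}, and the exchange operation on which they depend is built in Section \ref{sec:exchange}. Section \ref{sec:window} contains the entropy inequality and the conclusions about the window and about matching covers.

\section{Induced matchings from sign functions}\label{sec:review}
This section recasts the hypercube and the graphs of \cite{FLN,GKK} in a form that will also accommodate the new graphs. Nothing in it is essentially new. We write $[t]=\{1,\dots,t\}$.

\subsection{Sign functions}
Let $\Omega$ be a finite set. For $i\in[t]$ consider a function $f_i:\Omega\to\{-1,0,1\}$ with support $\Omega_i:=\{f_i\ne0\}$, and a map $\tau_i:\Omega_i\to\Omega_i$. For a parameter $\delta\ge0$, we impose the following conditions.

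\begin{assumption}\label{A}
For every $i\in[t]$:
\begin{enumerate}[(i)]
\item $\tau_i$ is an involution, and $f_i(\tau_i\omega)=-f_i(\omega)$ for $\omega\in\Omega_i$;
\item $f_j(\omega)f_j(\tau_i\omega)\ge0$ for $\omega\in\Omega_i$ and $j\ne i$;
\item $|\Omega_i|\ge(1-\delta)|\Omega|$.
\end{enumerate}
\end{assumption}

\begin{proposition}\label{prop:signs}
Under Assumption \ref{A}, there is a bipartite graph on $n=2|\Omega|$ vertices whose edges are partitioned into $t$ induced matchings, each with at least $(1-\delta)n/4$ edges.
\end{proposition}

\begin{proof}
Take the vertex set $\Omega\times\{0,1\}$. Let $M_i$ consist of the edges joining $(\omega,0)$ to $(\tau_i\omega,1)$, for all $\omega$ with $f_i(\omega)=1$. By (i), $M_i$ is a matching with vertex set
\[
V(M_i)=\big(\{f_i=1\}\times\{0\}\big)\cup\big(\{f_i=-1\}\times\{1\}\big),
\]
and it has $|\Omega_i|/2\ge(1-\delta)n/4$ edges. An edge of $M_i$ with both ends in $V(M_j)$ would satisfy $f_j(\omega)=1$ and $f_j(\tau_i\omega)=-1$. For $j\ne i$ this is excluded by (ii). The matchings are therefore edge-disjoint, and each is induced in their union.
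\end{proof}

Deleting edges from a matching keeps all the matchings induced, so their sizes can always be made equal.

\subsection{The known constructions}
We need a standard fact about set systems, in the form used by Nisan and Wigderson \cite{NW}.

\begin{lemma}\label{lem:design}
Let $1\le h\le w$ and $d\ge6w^2/h$ be integers. There are sets $A_1,\dots,A_{2^h}\subset[d]$ of size $w$ with $|A_i\cap A_j|<h$ for $i\ne j$.
\end{lemma}

\begin{proof}
A uniformly random $w$-subset of $[d]$ meets a given $w$-subset in at least $h$ points with probability at most
\[
\binom wh\Big(\frac wd\Big)^h\le\Big(\frac{ew^2}{hd}\Big)^h\le\Big(\frac e6\Big)^h<2^{-h}.
\]
Hence the sets can be chosen one after another.
\end{proof}

\begin{example}[Hypercube]
Let $\Omega=\{-1,1\}^t$, let $f_i$ be the $i$-th coordinate, and let $\tau_i$ reverse that coordinate. Then $\delta=0$ and $t=\log|\Omega|$.
\end{example}

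\begin{example}[Torus]\label{ex:torus}
This is a periodic version of the construction in \cite{FLN,GKK}. Let $w>2h$ be even, $d=\lceil 6w^2/h\rceil$ and $\Omega=\Z_w^d$. With $A_i$ from Lemma \ref{lem:design}, put $\phi_i(x)=\sum_{a\in A_i}x_a\in\Z_w$ and $I=\{0,\dots,w/2-h-1\}$. Set $f_i(x)=1$ if $\phi_i(x)\in I$, $f_i(x)=-1$ if $\phi_i(x)\in I+w/2$, and $f_i(x)=0$ otherwise. Let $\tau_ix=x+f_i(x)u_i$, where $u_i$ is the indicator of one half of $A_i$. This changes $\phi_i$ by $w/2$ and every other $\phi_j$ by less than $h$. So Assumption \ref{A} holds with
\[
\delta=2h/w,\qquad \log t=h,\qquad \log|\Omega|\asymp\delta^{-2}\,h\log w .
\]
\end{example}

\begin{remark}\label{rem:rank}
A better choice of the sets $A_i$ cannot remove the factor $\delta^{-2}$. Their normalized indicators are $t$ unit vectors with pairwise inner products in $[0,\delta]$. By a theorem of Alon \cite{Alon}, for $t^{-1/2}\le\delta<1/2$ such vectors need dimension at least a constant times $\delta^{-2}\log t/\log(1/\delta)$.
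\end{remark}

\section{A new family of Ruzsa--Szemer\'edi graphs}\label{sec:new}
\subsection{Signed configurations}
The elements of our set $\Omega$ will be configurations of many signed points. Each $f_i$ looks only at the few points that fall in a small set $B_i$, and $\tau_i$ reverses the sign of one of them. That point also lies in many other sets $B_j$, so all the corresponding $f_j$ must vanish either before or after the move. The following structure arranges this.

Let $E$ be a finite set with uniform probability measure $\mu$, and let $k\ge1$ be an integer. An {\em exchange system} of size $t$ and depth $k$ on $E$ consists of sets $B_i,C_i\subset E$ and involutions $\sigma_i$ of $E\times E$, for $i\in[t]$, with the three properties below. In them we write $(x',y')=\sigma_i(x,y)$.
\begin{gather}
\mu(B_i)=2^{-k}\quad\text{and}\quad \mu(C_i)\le e\,2^{-k}. \label{eq:E1}\\
x'\in B_i\iff x\in B_i,\qquad y'\in C_i\iff y\in C_i. \label{eq:E2}\\
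\text{For } j\ne i:\qquad x\in B_j\implies y'\in C_j,\qquad x'\in B_j\implies y\in C_j. \label{eq:E3}
\end{gather}

Given an exchange system, let $m=k2^k$ and
\[
\Omega:=E^m\times\{-1,1\}^m\times E .
\]
For $\omega=(x_1,\dots,x_m;s_1,\dots,s_m;y)\in\Omega$, put $P_i(\omega):=\{p\in[m]:x_p\in B_i\}$ and
\begin{equation}\label{eq:f}
f_i(\omega):=
\begin{cases}
\displaystyle\prod_{p\in P_i(\omega)}s_p & \text{if $P_i(\omega)\ne\emptyset$ and $y\notin C_i$},\\[3mm]
0&\text{otherwise}.
\end{cases}
\end{equation}
If $f_i(\omega)\ne0$, let $p=\min P_i(\omega)$. We obtain $\tau_i\omega$ from $\omega$ by the replacements
\begin{equation}\label{eq:tau}
(x_p,y)\mapsto\sigma_i(x_p,y),\qquad s_p\mapsto-s_p,
\end{equation}
leaving all other entries unchanged.

\begin{remark}
The product in \eqref{eq:f} is the parity of the number of negative points in $B_i$. Passing from a set to the parity of its occupancy by a random configuration is a known device. It is used by Kushilevitz, Ostrovsky and Rabani \cite{KOR} for the Hamming distance, and by Fu and Wang \cite{FW}, with Poisson configurations, for measure definite kernels. What we add are the extra point $y$ and the exchange \eqref{eq:tau}.
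\end{remark}

\begin{proposition}\label{prop:config}
The functions \eqref{eq:f} and the maps \eqref{eq:tau} satisfy Assumption \ref{A} with $\delta=4\cdot2^{-k}$.
\end{proposition}

\begin{proof}
Let $f_i(\omega)\ne0$, and write $p=\min P_i(\omega)$, $\omega'=\tau_i\omega$ and $(x_p',y')=\sigma_i(x_p,y)$.

By \eqref{eq:E2} we have $P_i(\omega')=P_i(\omega)$ and $y'\notin C_i$. Exactly one sign indexed by $P_i(\omega)$ has been reversed, so $f_i(\omega')=-f_i(\omega)$. A second application of $\tau_i$ selects the same index $p$, and it returns $\omega$ because $\sigma_i$ is an involution. This gives (i).

Now let $j\ne i$, and suppose that $f_j(\omega)$ and $f_j(\omega')$ are both nonzero. Then $y\notin C_j$ and $y'\notin C_j$. By \eqref{eq:E3}, neither $x_p'$ nor $x_p$ lies in $B_j$. Thus $P_j(\omega')=P_j(\omega)$, and this set does not contain $p$. Hence $f_j(\omega')=f_j(\omega)$, which gives (ii).

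Finally, by \eqref{eq:E1} the proportion of $\omega$ with $f_i(\omega)=0$ is at most
\[
(1-2^{-k})^m+e\,2^{-k}\le e^{-k}+e\,2^{-k}\le4\cdot2^{-k}. \qedhere
\]
\end{proof}

\subsection{The number of matchings}
We can now state the main estimate.

\begin{theorem}\label{thm:construction}
Let $c=10^{-4}$. For all $n\ge4$ and $\eps\in(0,1/8]$,
\begin{equation}\label{eq:main}
T(n,\eps)\ge2^h\qquad\text{with}\qquad h:=\left\lfloor\frac{c\,\eps\log n}{\log^4(1/\eps)\,\log\log n}\right\rfloor ,
\end{equation}
and the bound is attained by bipartite graphs.
\end{theorem}

\begin{proof}
If $h=0$, a single matching suffices. Assume $h\ge1$ and put $k=\lceil\log(2/\eps)\rceil$, so that
\[
2/\eps\le2^k\le4/\eps,\qquad k\le2\log(1/\eps),\qquad 2kh\le\log n .
\]
Proposition \ref{prop:exchange} below provides an exchange system of size $2^h$ and depth $k$ with $\log|E|=24k^3h\log(2kh)$. By Propositions \ref{prop:config} and \ref{prop:signs}, it yields a bipartite graph $G_0$ on $n_0=2|\Omega|=(2|E|)^{m+1}$ vertices, whose edges are partitioned into $2^h$ induced matchings of size at least
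\[
(1/4-2^{-k})n_0\ge(1/4-\eps/2)n_0 .
\]
Since $m+1\le2k2^k$,
\[
\log n_0\le50\cdot2^kk^4h\log(2kh)\le\frac{3200}{\eps}\,\log^4(1/\eps)\,h\log\log n\le\frac12\log n .
\]

Take $\lfloor n/n_0\rfloor$ disjoint copies of $G_0$, add isolated vertices to reach $n$ vertices, and merge the corresponding matchings of the copies. Each of the resulting $2^h$ matchings is induced and has at least
\[
(1/4-\eps/2)(n-n_0)\ge(1/4-\eps/2)n-\sqrt n/4
\]
edges. As $h\ge1$, we have $\eps\ge1/(c\log n)\ge n^{-1/2}$. So the last expression is at least $(1/4-\eps)n$.
\end{proof}

\section{Exchange systems}\label{sec:exchange}
It remains to produce exchange systems on small sets. We use $k$ copies of the torus of Example \ref{ex:torus}. The saving over that example is that the sets $A_i$ now need relative overlap only about $1/k$, although the final value of $\delta$ is about $2^{-k}$.

\begin{proposition}\label{prop:exchange}
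For all integers $k,h\ge1$, there is an exchange system of size $2^h$ and depth $k$ on a set $E$ with $\log|E|=24k^3h\log(2kh)$.
\end{proposition}

\begin{proof}
Put $w=2kh$ and $d=6w^2/h=24k^2h$, and take $A_1,\dots,A_{2^h}\subset[d]$ from Lemma \ref{lem:design}. Let $E=\Z_w^{k\times d}$, which has the stated cardinality. Consider the surjective homomorphisms
\[
\phi_i:E\to\Z_w^k,\qquad \phi_i(x)=\Big(\sum_{a\in A_i}x_{l,a}\Big)_{l\in[k]},
\]
and define
\[
B_i:=\phi_i^{-1}\big(\{0,\dots,w/2-1\}^k\big),\qquad C_i:=\phi_i^{-1}\big(\{-h,\dots,w/2-1\}^k\big).
\]
Then $\mu(B_i)=2^{-k}$ and $\mu(C_i)=2^{-k}(1+1/k)^k$, which proves \eqref{eq:E1}.

For $z\in\Z_w^k$, represent each $z_l$ by an integer in $\{0,\dots,w-1\}$. Let $u_i(z)\in E$ be the matrix whose $l$-th row is the indicator of the $z_l$ smallest elements of $A_i$. Because $|A_i\cap A_j|<h$,
\begin{equation}\label{eq:u}
\phi_i(u_i(z))=z,\qquad \phi_j(u_i(z))\in\{0,\dots,h\}^k\quad\text{for } j\ne i .
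\end{equation}
Define
\[
\sigma_i(x,y)=(x',y'):=(y+u,\;x-u)\qquad\text{with}\qquad u=u_i\big(\phi_i(x)-\phi_i(y)\big).
\]

The first relation in \eqref{eq:u} gives $\phi_i(x')=\phi_i(x)$ and $\phi_i(y')=\phi_i(y)$, and \eqref{eq:E2} follows. It also shows that $(x',y')$ produces the same matrix $u$ as $(x,y)$. Hence $\sigma_i(x',y')=(y'+u,x'-u)=(x,y)$, and $\sigma_i$ is an involution.

For $j\ne i$ we have
\[
\phi_j(y')=\phi_j(x)-\phi_j(u),\qquad \phi_j(y)=\phi_j(x')-\phi_j(u).
\]
Together with the second relation in \eqref{eq:u}, these identities give \eqref{eq:E3}.
\end{proof}

\section{The critical window}\label{sec:window}
\subsection{An entropy inequality}
The bound in the other direction needs only half of the inducedness conditions. Call a sequence of matchings $M_1,\dots,M_t$ {\em ordered} if, for $i<j$, no edge of $M_i$ has both ends in $V(M_j)$. Up to reversing the order, this is the notion introduced by Behnezhad and Ghafari \cite{BG}. The matchings of a Ruzsa--Szemer\'edi graph form an ordered sequence.

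The proof below combines a second moment count of Plotkin type, as in \cite{FHS}, with the chain rule argument that is familiar from the edge-isoperimetric inequality on the cube and from two-query locally decodable codes \cite{GKST}.

\begin{proposition}\label{prop:entropy}
Let $M_1,\dots,M_t$ be an ordered sequence of matchings on $n\ge2$ vertices.
\begin{enumerate}[(i)]
\item If each matching covers exactly $\rho n$ vertices, then
\begin{equation}\label{eq:entropy}
t\rho\,\big(1-t(1-2\rho)\big)\le2\log(2n).
\end{equation}
\item If each matching has at least $(1/4-\eps_n)n$ edges, where $\eps_n:=1/(100\log(2n))$, then $t<6\log(2n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $V$ be the vertex set and $U_i=V(M_i)$. For $x\in U_i$, let $x^i$ be its partner in $M_i$. Call $x\in U_i$ {\em $i$-good} if, for every $j>i$, exactly one of $x,x^i$ lies in $U_j$. Let $(X,S)$ be uniformly distributed on $V\times\{0,1\}$, and put
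\[
Y_j:=\ind_{\{X\in U_j\}}+S \pmod 2 .
\]

Fix $i$. Partition $V\times\{0,1\}$ into the pairs $\{(x,s),(x^i,1-s)\}$ with $x$ being $i$-good, and singletons. Let $O$ be the block that contains $(X,S)$. On each pair the variables $Y_{i+1},\dots,Y_t$ are constant, while $Y_i$ takes both values. Writing $H$ for Shannon entropy, we get
\begin{equation}\label{eq:good}
H(Y_i\mid Y_{i+1},\dots,Y_t)\ge H(Y_i\mid O)=\proba(X\text{ is $i$-good}).
\end{equation}

Put $q_{ij}=\proba(X\in U_i\cap U_j)$. For $j>i$ no edge of $M_i$ has both ends in $U_j$, so
\[
\proba\big(X\in U_i,\ X\notin U_j,\ X^i\notin U_j\big)=\rho-2q_{ij}.
\]
By the union bound, the right-hand side of \eqref{eq:good} is at least $\rho-\sum_{j>i}(\rho-2q_{ij})$. The variable $N=\sum_i\ind_{\{X\in U_i\}}$ has mean $t\rho$, and hence
\[
2\sum_{i<j}q_{ij}=\esp N^2-\esp N\ge t^2\rho^2-t\rho .
\]
Summing \eqref{eq:good} over $i$ and using the chain rule, we obtain
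\[
\log(2n)\ge H(Y_1,\dots,Y_t)\ge t\rho-\binom t2\rho+t^2\rho^2-t\rho=\frac{t\rho}2\big(1-t(1-2\rho)\big).
\]

(ii) Let $L=\log(2n)\ge2$, and suppose that $t\ge6L$. Discarding matchings and edges keeps the sequence ordered. So we may assume that $t=\lceil6L\rceil\le6.5L$, and that all the matchings cover $\rho n$ vertices for the same $\rho\ge1/2-2\eps_n$. Then $\rho\ge0.49$ and $t(1-2\rho)\le4\eps_nt\le0.26$. The left-hand side of \eqref{eq:entropy} is at least $6L\cdot0.49\cdot0.74>2L$, a contradiction.
\end{proof}

For $\rho\ge1/2$, inequality \eqref{eq:entropy} gives $T(n,0)\le4\log(2n)$.

\subsection{Location of the transition}
The two bounds now meet.

\begin{theorem}\label{thm:window}
Let $n\ge4$ and $t\ge6\log(2n)$. Then
\begin{equation}\label{eq:window}
\frac1{100\log(2n)}<\frac14-\frac{r(n,t)}n\le\frac{2\cdot10^4\,(\log\log n)^5\log t}{\log n},
\end{equation}
where the second inequality holds provided its right-hand side is at most $1/8$. In particular, if also $t\le\exp((\log n)^{o(1)})$, then
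\[
r(n,t)=\frac n4-\frac n{(\log n)^{1+o(1)}}\qquad\text{as } n\to\infty .
\]
\end{theorem}

\begin{proof}
The first inequality is Proposition \ref{prop:entropy}(ii). For the second, let $\eps$ be the right-hand side of \eqref{eq:window}. Then $\eps\ge1/\log n$, so $\log(1/\eps)\le\log\log n$. The integer $h$ in \eqref{eq:main} therefore satisfies $h\ge\lfloor2\log t\rfloor\ge\log t$. Theorem \ref{thm:construction} gives $T(n,\eps)\ge t$, and so $r(n,t)\ge(1/4-\eps)n$.
\end{proof}

\begin{remark}\label{rem:open}
Two questions remain. We do not know the correct power of $\log\log n$ in \eqref{eq:window} for polylogarithmic $t$. Also, the lower bound in \eqref{eq:window} does not grow with $t$, so we do not know whether $T(n,\eps)\le n^{O(\eps)}$ for fixed $\eps>0$. Such a bound would show that the nearly linear dependence on $\eps$ in Theorem \ref{thm:construction} remains optimal outside the window.
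\end{remark}

\subsection{Matching covers}
Let $G$ be a bipartite graph with sides $P$ and $Q$, and let $\nu$ denote the size of a maximum matching. Following \cite{GKK}, a spanning subgraph $F$ of $G$ is a {\em matching cover with error $r$} if
\[
\nu(F[A,B])\ge\nu(G[A,B])-r\qquad\text{for all } A\subset P,\ B\subset Q .
\]
The link between matching covers and Ruzsa--Szemer\'edi graphs is due to \cite{GKK}, and the greedy argument below follows \cite{ABKL,BG}.

\begin{proposition}\label{prop:cover}
\begin{enumerate}[(i)]
\item Every bipartite graph on $n\ge2$ vertices has a matching cover with at most $3n\log(2n)$ edges and error $n/4-n/(100\log(2n))$.
\item For all large $n$, there is a bipartite graph on $n$ vertices in which every matching cover with error $n/4-2n(\log\log n)^7/\log n$ has at least $n(\log n)^{\Omega(\log\log n)}$ edges.
\end{enumerate}
\end{proposition}

\begin{proof}
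(i) Let $r=\lceil(1/4-\eps_n)n\rceil$, and start with $F$ having no edges. As long as $G$ has a matching of size $r$ whose vertices span no edge of $F$, add one such matching to $F$. The added matchings form an ordered sequence. By Proposition \ref{prop:entropy}(ii), the process stops after fewer than $6\log(2n)$ steps, each of which adds at most $n/2$ edges.

Given $A$ and $B$, K\H onig's theorem provides a vertex cover $W$ of $F[A,B]$ of size $\nu(F[A,B])$. The set $(A\cup B)\setminus W$ spans no edge of $F$, so it spans no matching of size $r$ in $G$. Therefore $\nu(G[A,B])\le\nu(F[A,B])+r-1$, as required.

(ii) Apply Theorem \ref{thm:construction} with $\eps=(\log\log n)^7/\log n$. We obtain a bipartite graph with $t\ge2^{\lfloor c(\log\log n)^2\rfloor}$ edge-disjoint induced matchings of size at least $(1/4-\eps)n$. Let $A$ and $B$ be the two sides of any one of them. Since the matching is induced, a cover with error $(1/4-2\eps)n$ must contain at least $\eps n$ of its edges. The cover thus has at least $\eps nt$ edges.
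\end{proof}

\end{document}
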